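\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{center}
{\LARGE{\bf
The gravitational equation of state\\ as the Clausius relation\vspace{10pt}\\ without an action principle}
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{center}
{\bf Abstract}
\end{center}

We show that every identically conserved field equation for the metric is an equation of state, whether or not it follows from an action.
From the conservation law alone we construct a local entropy and an entropy production quadratic in the departure from equilibrium.
The Clausius relation $T\delta S-\delta N=\delta Q$ is then equivalent to the field equation, up to a cosmological constant.
It holds exactly, on null hypersurfaces with arbitrary expansion and shear, and needs no special observer.
The entropy is unique to first order away from equilibrium, up to divergences and topological terms.
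We give it in closed form for a theory which has no Lagrangian.

\section{Introduction}

\hspace{16pt}The laws of black hole mechanics \cite{BCH} suggest that the gravitational field equation has a thermodynamic origin.
In a theory with a diffeomorphism invariant Lagrangian, the entropy in these laws is a Noether charge \cite{Wald}.
Jacobson \cite{Jacobson} turned the argument around and obtained the Einstein equation from the Clausius relation on local horizons.
For $F(R)$ gravity an entropy production had to be added \cite{EGJ}.
Shimada, Okazawa and Iso \cite{SOI} dropped the assumption of vanishing expansion and shear, and imposed
\begin{align}
T\delta S-\delta N=\delta Q \label{Clausius}
\end{align}
on a general null hypersurface.
They obtained the Einstein and $F(R)$ equations at the leading order in the distance from an initial cut, with an observer tuned to the theory.

Two lines of work go further.
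The first uses an entropy built from an approximate Killing vector \cite{PS,GJS}.
Dey, Liberati and Mohd \cite{DLM} reached all Lagrangian theories in this way, by adding a term quadratic in that vector.
The second concerns dynamical black holes.
For any Lagrangian theory, Wall \cite{Wall} found an entropy whose second derivative along the horizon is the null-null component of the field equation, up to quadratic terms.
A local form of this identity was given in \cite{Bhatt}, and Hollands, Kov\'acs and Reall \cite{HKR} proved that the entropy can be made gauge invariant.
The dynamical entropy of \cite{RB,HWZ,VY} converts the identity into a first law.
Tung \cite{Tung} recently used it to derive the Einstein equation of state from an exact identity on null hypersurfaces.

All the general constructions start from a Lagrangian.
The thermodynamic argument, however, makes no reference to an action.
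Its last step only asks that the geometric side of the field equation be identically conserved.
The two requirements are equivalent for equations of at most third order \cite{Takens,AP}, but A.~Navarro and J.~Navarro \cite{NN} have shown that they differ at higher order.
A conserved equation without an action has no Wald Noether charge, and it is not clear that $\delta Q/T$ is the variation of any function of state.

In this paper we prove that it always is.
Conservation alone implies the existence of a local entropy, and (\ref{Clausius}) then gives the field equation with no expansion in the affine parameter.
The result covers all conserved metric equations of finite order, a class strictly larger than the one treated in \cite{DLM,Wall,Bhatt,HKR}.

In section 2, we state the entropy balance and derive the equation of state from it.
In section 3, we prove the balance and study its dependence on the observer and its relation to the Noether charge.
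In section 4, we work out a family of theories which contains $F(R)$ gravity and a theory without an action.
Section 5 compares the result with earlier ones and describes its limits.

\section{The equation of state}

\hspace{16pt}We work in an oriented space-time of dimension $n\geq3$.
Let $E_{\mu\nu}$ be a symmetric tensor which is a smooth function of the metric and finitely many of its derivatives, is defined for all Lorentzian metrics, and is covariant under orientation preserving diffeomorphisms.
Our only further assumption is that
\begin{align}
\nabla^\mu E_{\mu\nu}=0 \label{conserved}
\end{align}
for every metric.

Let ${\cal H}$ be a smooth null hypersurface and ${\cal P}$ a space-like cut of it.
In Gaussian null coordinates the metric near ${\cal H}$ is
\begin{align}
ds^2=2\,d\lambda\,dr-r^2\alpha\,d\lambda^2-2r\beta_A\,d\lambda\,dy^A+\gamma_{AB}\,dy^Ady^B\ . \label{GNC}
\end{align}
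Here ${\cal H}$ is $r=0$, ${\cal P}$ is $\lambda=r=0$, and $k=\partial_\lambda$ is the affine generator of ${\cal H}$.
The functions $\phi=(\alpha,\beta_A,\gamma_{AB})$ are arbitrary, and $\sqrt{-g}=\sqrt\gamma$.
We write $E_{kk}=E_{\mu\nu}k^\mu k^\nu$ and use a prime for $\partial_\lambda$.

The state of a cut $\lambda=const.$ is described by the independent fields
\begin{align}
\phi^{(p,q)}=\partial_\lambda^p\,\partial_r^q\,\phi\,|_{r=0}\ . \notag
\end{align}
We call these fields and their $y$-derivatives the variables.
A {\it local function} is a smooth function of finitely many variables, with no explicit dependence on the coordinates.
Its Euler derivatives are its variational derivatives with respect to the fields $\phi^{(p,q)}(y)$.

The boost $(\lambda,r)\to(\lambda/a,ar)$ multiplies $\phi^{(p,q)}$ by $a^{p-q}$, and the exponent is called the weight \cite{Wald,Wall}.
Suppose that a local function of weight $m$ contains no variable of positive weight.
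The limit $a\to\infty$ gives a rule which we will use often:
\begin{itemize}
\item[(W)] If $m>0$, the function is zero. If $m=0$, it depends only on the variables of weight zero. If $m<0$, it vanishes when the variables of negative weight do.
\end{itemize}

On a bifurcate Killing horizon all variables of positive weight vanish.
We take this as the definition of {\it equilibrium}.
The simplest quantities of positive weight are the expansion $\theta$ and the shear $\sigma_{AB}$.
Let ${\cal I}$ be the set of local functions which vanish in equilibrium, and ${\cal I}^2$ the set of those which vanish there to second order.
Both sets are preserved by $\partial_\lambda$ and $\partial_A$.
By (W), every local function of positive weight lies in ${\cal I}$.
As in hydrodynamics, we require an entropy production to lie in ${\cal I}^2$.

\medskip
\noindent{\bf Theorem.}
{\it Assume (\ref{conserved}).
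\begin{itemize}
\item[(i)] There are local functions $s$, $j^A$ and ${\cal N}$ of weights $0$, $1$ and $2$, transforming as densities on the cut, such that
\begin{align}
\partial_\lambda\left(\partial_\lambda s+\partial_Aj^A\right)=-\frac14\left(\sqrt\gamma\,E_{kk}+{\cal N}\right),\qquad {\cal N}\in{\cal I}^2\ , \label{balance}
\end{align}
on every null hypersurface of every space-time.
\item[(ii)] The density $s$ is unique up to an element of ${\cal I}^2$ and a density whose Euler derivatives vanish identically.
\item[(iii)] It can be chosen so that the integral of $s$ over a closed cut does not depend on the choice of the affine parameter.
\end{itemize}}

We postpone the proof to the next section and first derive the field equation.
An accelerated observer approaching ${\cal H}$ has the limiting tangent vector $\chi=\kappa\lambda k$ and is assigned the temperature $T=\kappa/2\pi$.
Following \cite{RB,HWZ,VY}, we give this observer the entropy density
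\begin{align}
\hat s=s-\lambda\left(\partial_\lambda s+\partial_Aj^A\right), \notag
\end{align}
which equals $s$ on ${\cal P}$ and in equilibrium.
The three terms of (\ref{Clausius}) are defined by
\begin{align}
T\delta S&=\frac{\kappa}{2\pi}\left(\partial_\lambda\hat s+\partial_Aj^A\right)d^{n-2}y\,d\lambda\ ,\notag\\
\delta N&=\frac{\kappa\lambda}{8\pi}\,{\cal N}\,d^{n-2}y\,d\lambda\ ,\qquad
\delta Q=\kappa\lambda\,T_{kk}\sqrt\gamma\,d^{n-2}y\,d\lambda\ ,\notag
\end{align}
where $T_{\mu\nu}$ is the conserved energy momentum tensor of matter.
The current $j^A$ moves entropy between neighbouring generators and drops out on a closed cut.

Since $\partial_\lambda\hat s+\partial_Aj^A$ is $-\lambda$ times the LHS of (\ref{balance}), we have the exact identity
\begin{align}
T\delta S-\delta N-\delta Q=\frac{\kappa\lambda}{8\pi}\left(E_{kk}-8\pi T_{kk}\right)\sqrt\gamma\,d^{n-2}y\,d\lambda\ . \label{exact}
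\end{align}
Every null vector is tangent to a generator of some null hypersurface.
Hence (\ref{Clausius}) holds on all null hypersurfaces if and only if $E_{\mu\nu}-8\pi T_{\mu\nu}$ is a function times $g_{\mu\nu}$.
Both tensors are conserved, so the function is constant, and the Clausius relation is equivalent to
\begin{align}
E_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu} \notag
\end{align}
for some constant $\Lambda$.

For the Einstein tensor, (\ref{balance}) is the Raychaudhuri equation, with
\begin{align}
s=\frac{\sqrt\gamma}{4}\ ,\qquad j^A=0\ ,\qquad {\cal N}=\sqrt\gamma\left(\sigma^2-\frac{n-3}{n-2}\theta^2\right). \notag
\end{align}
Then $\hat s=(1-\lambda\theta)\sqrt\gamma/4$ is the density used in \cite{Tung}.
To first order in $\lambda$ it is the rescaled area $e^{-\lambda\theta}\sqrt\gamma/4$ of \cite{SOI}.

\section{Construction of the entropy from the conservation law}

\subsection{The heat as a one-form}

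\hspace{16pt}We first isolate the obstruction to (\ref{balance}).
This step is Wall's expansion in weights \cite{Wall}, and it does not use (\ref{conserved}).

Let $X$ stand for the fields $\phi^{(q,q)}$ of weight zero, and $Z$ for these fields together with their $y$-derivatives.
The variables of positive weight are the $\partial_\lambda^lZ$ with $l\geq1$.
We write $\equiv$ for equality modulo ${\cal I}^2$ and put
\begin{align}
{\cal F}=-\frac14\sqrt\gamma\,E_{kk}\ . \notag
\end{align}
This local function has weight 2, so it lies in ${\cal I}$.
By Taylor's theorem it is, modulo ${\cal I}^2$, a sum of terms $C\,\partial_\lambda^lZ$ in which $C$ contains no variable of positive weight.
For $l\geq2$ we have
\begin{align}
C\,\partial_\lambda^lZ\equiv\partial_\lambda\left(C\,\partial_\lambda^{l-1}Z\right)-(\partial_\lambda C)_{\rm eq}\,\partial_\lambda^{l-1}Z\ , \notag
\end{align}
where the subscript means that the variables of positive weight are set to zero.
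Repeating this step gives a finite sum
\begin{align}
{\cal F}\equiv\sum_{i\geq0}\partial_\lambda^i\left(B_i\cdot\partial_\lambda Z\right), \label{expansion}
\end{align}
where $B_i$ has weight $1-i$ and contains no variable of positive weight.
The $B_i$ are unique.
Indeed, if such a sum lies in ${\cal I}^2$, a last non-zero coefficient would give a term $B_i\cdot\partial_\lambda^{i+1}Z$ which nothing can cancel.
Changes of the coordinates $y^A$ commute with $\partial_\lambda$, so uniqueness implies that each $B_i\cdot\partial_\lambda Z$ is a scalar density.

By (W), $B_0=0$ and $B_1$ depends only on $Z$.
We integrate the $B_1$ term by parts with the covariant derivative $D_A$ of $\gamma_{AB}$, and collect the terms with $i\geq2$ as $\partial_\lambda^2s_1$.
This gives
\begin{align}
{\cal F}\equiv\partial_\lambda\left(\rho[X]\cdot\partial_\lambda X+\partial_\lambda s_1+\partial_Ab^A\right), \label{reduced}
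\end{align}
where $s_1\in{\cal I}$ has weight zero and $b^A$ is a vector density.

Now let ${\cal H}$ be in equilibrium, and consider a variation of $\phi$ with compact support on ${\cal H}$.
The background value of $X$ does not depend on $\lambda$.
Thus $\delta{\cal F}$ is $\partial_\lambda^2(\rho\cdot\delta X+\delta s_1)$ plus a divergence on the cut, and
\begin{align}
\int_0^\infty d\lambda\int d^{n-2}y\ \lambda\,\delta{\cal F}=\int_{\cal P}\left(\rho\cdot\delta X+\delta s_1\right). \label{heat}
\end{align}
On shell the LHS is minus the heat divided by the temperature.

If $\rho$ is the Euler derivative of a scalar density $s_0[X]$, then $\rho\cdot\partial_\lambda X$ is $\partial_\lambda s_0$ plus a divergence.
In that case (\ref{reduced}) becomes (\ref{balance}) with $s=s_0+s_1$.
So we have to show that the one-form $\int_{\cal P}\rho\cdot\delta X$ is exact.
Earlier work takes this from the Noether charge.

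The condition is not automatic.
For the non-conserved tensor $\nabla_\mu\nabla_\nu R$, the LHS of (\ref{heat}) equals $-\frac14\int_{\cal P}\sqrt\gamma\,\delta R$.
On ${\cal P}$ the field $\alpha$ enters $R$ only through the term $-2\alpha$.
Varying $\alpha$ and $\gamma_{AB}$ in the two orders therefore gives results which differ by a non-zero multiple of $\int_{\cal P}\delta\alpha\,\delta\sqrt\gamma$.
No entropy exists for this tensor.

\subsection{Metrics with a Killing vector}

\hspace{16pt}Put ${\cal E}^{\mu\nu}=\sqrt{-g}\,E^{\mu\nu}$, and let ${\cal D}h$ be its variation under $\delta g_{\mu\nu}=h_{\mu\nu}$.
The Helmholtz operator is
\begin{align}
{\cal K}={\cal D}-{\cal D}^\dagger\ , \notag
\end{align}
where ${\cal D}^\dagger$ is the formal adjoint.
It vanishes identically if there is an action, because second variations commute.
We claim that (\ref{conserved}) alone implies
\begin{align}
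{\cal K}=0\quad\text{at every metric with a non-trivial Killing vector.} \label{selfadjoint}
\end{align}

Let $\zeta$ be a vector field of compact support.
Covariance gives ${\cal D}({\cal L}_\zeta g)={\cal L}_\zeta{\cal E}$.
Conservation gives $\int{\cal E}\cdot{\cal L}_\zeta g=0$ for every metric, and the variation of this equation is ${\cal D}^\dagger({\cal L}_\zeta g)={\cal L}_\zeta{\cal E}$.
Subtracting, we obtain the known identity \cite{Takens,AP}
\begin{align}
{\cal K}({\cal L}_\zeta g)=0\ . \notag
\end{align}
It is local, so it holds for every $\zeta$.

Let $\xi$ be a Killing vector of $g$, and apply the identity to the metric $g+th$ with $\zeta=\xi$.
The term of order $t$ is ${\cal K}({\cal L}_\xi h)=0$.
Near a point where $\xi\neq0$, every symmetric tensor can be written as ${\cal L}_\xi h$ by integrating along $\xi$.
The coefficients of ${\cal K}$ therefore vanish at such points.
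These points are dense, and (\ref{selfadjoint}) follows by continuity.

\subsection{The first law and the existence of the entropy}

\hspace{16pt}We now realize arbitrary data $X$ on the bifurcation surface of a Killing horizon.
Only finitely many of the fields $X_q=\phi^{(q,q)}$ occur in $\rho\cdot\delta X$.
Given them on a small coordinate ball, we define a metric (\ref{GNC}) by
\begin{align}
\phi=\sum_q\frac{w^q}{(q!)^2}X_q(y)\ ,\qquad w=\lambda r\ . \label{invariant}
\end{align}
It is Lorentzian for $|w|<\epsilon$ with some $\epsilon>0$, and it has the Killing vector
\begin{align}
\xi=\lambda\partial_\lambda-r\partial_r\ . \notag
\end{align}
It need not solve any field equation.
We extend a variation $\delta X$ of compact support by the same formula, multiplied by a function of $w$ which equals 1 near $w=0$ and has compact support in $|w|<\epsilon$.
This gives a boost invariant variation $h$.

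For any metric, (\ref{conserved}) implies $\partial_\mu({\cal E}^\mu{}_\nu\xi^\nu)=\frac12{\cal E}\cdot{\cal L}_\xi g$.
We vary this at a boost invariant metric, where ${\cal L}_\xi g=0$ and ${\cal L}_\xi{\cal E}=0$.
The result is that
\begin{align}
J^\mu=\delta\left({\cal E}^\mu{}_\nu\xi^\nu\right)-\frac12\xi^\mu\,{\cal E}\cdot\delta g \notag
\end{align}
satisfies $\partial_\mu J^\mu=0$ for every $\delta g$.
This is the off-shell Abbott-Deser-Tekin current \cite{ADT}.

Let $\Sigma$ be the hypersurface $r=\lambda\geq0$, which ends on ${\cal P}$.
The flux of a vector density through it is
\begin{align}
\int_\Sigma V^\mu:=\int d\lambda\,d^{n-2}y\,\left(V^r-V^\lambda\right)\big|_{r=\lambda}\ . \notag
\end{align}
Take $\delta g$ to be $h$ times a function of $\lambda$ which equals 1 for $|\lambda|\leq\sqrt\epsilon$ and vanishes for large $|\lambda|$.
Then $\delta g=h$ near $\Sigma$, and $\delta g$ has compact support in the wedge $0\leq r\leq\lambda$.
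The fluxes of $J^\mu$ through the two sides of the wedge are therefore equal.

On ${\cal H}$ we have $\xi^r=0$ and $J^r=-4\lambda\,\delta{\cal F}$, so the flux is given by (\ref{heat}).
The term $\delta s_1$ vanishes on ${\cal P}$.
Its coefficients have negative weight, and all variables of non-zero weight vanish there for the metric (\ref{invariant}).
We thus obtain a first law
\begin{align}
\int_{\cal P}\rho\cdot\delta X=\delta U-W(h)\ , \label{firstlaw}
\end{align}
where
\begin{align}
U=-\frac14\int_\Sigma{\cal E}^\mu{}_\nu\xi^\nu\ ,\qquad W(h)=-\frac18\int_\Sigma\xi^\mu\,{\cal E}\cdot h\ . \notag
\end{align}
The integral $U$ is taken over a fixed compact part of $\Sigma$ which contains the support of the variation.

It remains to show that the work term $W$ is closed.
Take two such variations $h_1$ and $h_2$.
By (\ref{selfadjoint}),
\begin{align}
h_2\cdot{\cal D}h_1-h_1\cdot{\cal D}h_2=\partial_\nu V^\nu\ . \notag
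\end{align}
The density $V^\nu$ is obtained by covariant integrations by parts from boost invariant fields, so ${\cal L}_\xi V=0$.
This last equation can be written as
\begin{align}
\xi^\mu\,\partial_\nu V^\nu=\partial_\nu\left(\xi^\mu V^\nu-\xi^\nu V^\mu\right). \notag
\end{align}
The flux of the RHS through $\Sigma$ is a boundary term on ${\cal P}$, which vanishes because $\xi=0$ there.
Hence $\delta_1W(h_2)=\delta_2W(h_1)$.
The first law holds at every member of the family $g+t_1h_1+t_2h_2$ with small $t_1,t_2$, and we conclude that
\begin{align}
\int_{\cal P}\left(\delta_1\rho\cdot\delta_2X-\delta_2\rho\cdot\delta_1X\right)=0\ . \label{closed}
\end{align}

We can now integrate.
Write $X=(\gamma,\hat X)$ and $\rho=(\rho_\gamma,\hat\rho)$, and define
\begin{align}
s_0=s_\gamma[\gamma]+\int_0^1dt\ \hat X\cdot\hat\rho[\gamma,t\hat X]\ . \label{s0}
\end{align}
By (\ref{closed}), the variation of the second term is, up to a divergence,
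\begin{align}
\int_0^1dt\,\frac{d}{dt}\left(t\,\hat\rho[\gamma,t\hat X]\cdot\delta\hat X+\rho_\gamma[\gamma,t\hat X]\cdot\delta\gamma\right)=\rho\cdot\delta X-\rho_\gamma[\gamma,0]\cdot\delta\gamma\ . \notag
\end{align}
So we need a scalar density $s_\gamma$ with Euler derivative $\rho_\gamma[\gamma,0]$.
Here we use a theorem of Anderson \cite{Anderson} (see also section 2 of \cite{AP}):
{\it a smooth covariant tensor density of a Riemannian metric which satisfies the Helmholtz conditions is the Euler derivative of a covariant scalar density, plus a generalized Cotton tensor if the dimension is $3$ mod $4$.}
The Helmholtz conditions for $\rho_\gamma[\gamma,0]$ are a special case of (\ref{closed}).

To exclude the Cotton tensor, we split $E_{\mu\nu}$ into parts even and odd under reversal of the orientation.
They are separately conserved.
For the even part, we average Anderson's formula over the two orientations of the cut, which removes the Cotton tensor because it is odd.
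For the odd part, we use (\ref{firstlaw}) with $\hat X=\delta\hat X=0$.
The exchange $\lambda\leftrightarrow r$ is then an orientation reversing isometry of all the metrics involved.
It fixes the points of $\Sigma$ and sends $\xi$ to $-\xi$.
The components $E_{\mu\nu}\xi^\mu\xi^\nu$ and $E_{AB}$ of an odd tensor must therefore vanish on $\Sigma$.
These are the only components in $U$ and $W$, so the odd part does not contribute to $\rho_\gamma[\gamma,0]$.

Thus $s_\gamma$ exists, and $s=s_0+s_1$ satisfies (\ref{balance}).
This proves (i).

\subsection{The choice of observers}

\hspace{16pt}Any solution of (\ref{balance}) satisfies
\begin{align}
\delta\int_{\cal P}s=\int_0^\infty d\lambda\int d^{n-2}y\ \lambda\,\delta{\cal F} \label{heat2}
\end{align}
for variations of compact support about an equilibrium hypersurface.
Any equilibrium data on ${\cal P}$ extend to such a hypersurface by the finite sum $\phi=\sum\phi^{(p,q)}\lambda^pr^q/p!q!$.
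Any variation of the data extends in the same way, with a cutoff in $\lambda$.
Hence (\ref{heat2}) fixes all Euler derivatives of $s$ in equilibrium.

Now expand the difference of two solutions in the variables of positive weight.
The term of order zero has vanishing Euler derivatives.
The linear term is a divergence, as one sees by integrating by parts.
The rest lies in ${\cal I}^2$.
This proves (ii).

For (iii) we extend to our setting a result proved for Lagrangian theories in \cite{HKR}.
Another family of observers slices ${\cal H}$ by the affine parameter $\bar\lambda=\lambda/a(y)$, with the same cut ${\cal P}$.
The new coordinates (\ref{GNC}) are found by solving the geodesic equation as a Taylor series in $\bar r$.
The new variables are therefore polynomials in the old ones, $\gamma^{AB}$, $\lambda$, $a^{\pm1}$ and the derivatives of $\ln a$.
These polynomials respect the weight, with $\lambda$ counted as $-1$.
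It follows that the notion of equilibrium does not depend on $a$.

The RHS of (\ref{heat2}) does not depend on $a$ either, because $\lambda\,k^\mu k^\nu d\lambda$ does not.
Let $\bar s$ be $s$ evaluated on the new variables.
We conclude that
\begin{align}
\delta\int_{\cal P}(\bar s-s)=0\quad\text{in equilibrium.} \label{weak}
\end{align}

To make the invariance exact, we pass to variables which transform simply.
At leading order near ${\cal P}$ the change of coordinates is $\lambda=a\bar\lambda$, $r=\bar r/a$, $y^A=\bar y^A-\bar\lambda\bar rD^A\ln a$.
On ${\cal P}$ this gives
\begin{align}
\bar\gamma_{AB}=\gamma_{AB}\ ,\qquad\bar\beta_A=\beta_A+2\,\partial_A\ln a\ . \notag
\end{align}
At a given point of ${\cal P}$ there is exactly one Taylor series of $a$, with $a=1$ at that point, for which $\bar\beta_A$ and all its symmetrized derivatives $D_{(A}\cdots D_B\bar\beta_{C)}$ vanish there.
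Let $\Psi^{(p,q)}$ be the value of $\bar\phi^{(p,q)}$ at the point for this choice, for every field other than $\gamma$ and $\beta$ themselves.
By construction, a general rescaling simply multiplies $\Psi^{(p,q)}$ by $a^{p-q}$.

The transformation laws are homogeneous in the length dimension, and each derivative of $\ln a$ carries a positive power of inverse length.
So $\Psi^{(p,q)}-\phi^{(p,q)}$ contains only $\gamma$, $\beta$ and fields with a lower power of inverse length than $\phi^{(p,q)}$.
By induction on this power, the change of variables to $(\gamma,\beta,\Psi)$ has a local inverse.

Let $\Psi_+$ be the new fields of positive weight and $\Psi_-$ the others.
By (W), equilibrium means $\Psi_+=0$.
Let $e_\pm[\gamma,\beta,\Psi_-]$ be the Euler derivatives of $s$ with respect to $\Psi_\pm$ at $\Psi_+=0$.
Let $e^A[\gamma,\beta]$ be its Euler derivative with respect to $\beta_A$ at $\Psi=0$.
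Eq.~(\ref{weak}) says that $\Psi_\pm\cdot e_\pm$ and $e^A$ are invariant under rescalings.
Up to a divergence and an element of ${\cal I}^2$, Taylor's theorem expresses $s$ as
\begin{align}
s[\gamma,0,0]+\int_0^1dt\left(\beta_Ae^A[\gamma,t\beta]+\Psi_-\cdot e_-[\gamma,\beta,t\Psi_-]\right)+\Psi_+\cdot e_+[\gamma,\beta,\Psi_-]\ . \label{scov}
\end{align}
We take (\ref{scov}) as the new $s$, and absorb the difference into $j^A$ and ${\cal N}$.

Only the term with $e^A$ changes under a rescaling, and it changes by
\begin{align}
2\,\partial_A\ln a\int_0^1dt\ e^A[\gamma,t\beta]\ . \notag
\end{align}
To first order in $\ln a$, (\ref{weak}) at $\Psi=0$ reads $\int_{\cal P}\ln a\ \delta(\partial_Ae^A)=0$.
So $\partial_Ae^A$ does not depend on the fields.
It vanishes for constant fields, and hence identically.
The change of (\ref{scov}) is therefore a divergence, which proves (iii).

\subsection{Relation to the Noether charge}

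\hspace{16pt}If $E_{\mu\nu}$ comes from a covariant Lagrangian, (ii) identifies $s$ with the entropy of \cite{Wall,HKR}.
On a bifurcation surface that entropy is the Wald entropy \cite{HKR}.
Part of this statement survives without an action.

Suppose that $E_{\mu\nu}$ is polynomial in the curvature and its derivatives, with $d\neq n$ derivatives of the metric in each term.
A constant rescaling of the metric gives ${\cal D}g=\left(\frac{n-d}{2}-1\right){\cal E}$, and therefore
\begin{align}
\delta\int g\cdot{\cal E}=\int h\cdot\left({\cal E}+{\cal D}^\dagger g\right)=\int h\cdot\left(\frac{n-d}{2}\,{\cal E}-{\cal K}g\right). \notag
\end{align}
Define a Lagrangian $L_E$ from the trace, and let $\delta\int\sqrt{-g}\,L_E=-\int{\cal E}_L\cdot h$.
Then
\begin{align}
L_E=\frac{2}{d-n}E^\mu{}_\mu\ ,\qquad{\cal E}_L={\cal E}+\frac{2}{d-n}\,{\cal K}g\ . \label{trace}
\end{align}
For the Einstein tensor, $L_E=R$.

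By (\ref{selfadjoint}), ${\cal E}_L$ and ${\cal E}$ agree on every metric with a Killing vector.
Only such metrics enter (\ref{firstlaw}), so the two tensors have the same $\rho$.
The entropy of a bifurcation surface is thus, up to a constant, the Wald entropy of $L_E/16\pi$, even when $L_E$ does not generate the field equation.
The next section shows that $L_E$ can give the wrong entropy as soon as the horizon is perturbed.

\section{$F(R)$ gravity and a theory without an action}

\hspace{16pt}Put $u_i=\Box^iR$.
Let $A_i$ and $L$ be finitely many local scalars such that $\sum_iA_i\,\partial_\mu u_i=\partial_\mu L$ identically, and define $E_{\mu\nu}$ by
\begin{align}
E_{\mu\nu}\,\delta g^{\mu\nu}=\sum_iA_i\,\delta u_i-\frac12L\,g_{\mu\nu}\delta g^{\mu\nu}+\text{divergence}\ . \label{family}
\end{align}
For $\delta g={\cal L}_\zeta g$ the first two terms add up to $\nabla_\mu(L\zeta^\mu)$, so $E_{\mu\nu}$ is conserved.

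We insert $\delta u_i=\Box^i\delta R+\sum_{l<i}\Box^l(\delta\Box)u_{i-1-l}$ and integrate by parts.
For scalars $B$ and $u$, the expression $B\,(\delta\Box)u$ equals $-\delta g^{\mu\nu}\partial_\mu B\,\partial_\nu u$ up to a divergence and a multiple of $g_{\mu\nu}\delta g^{\mu\nu}$.
Hence
\begin{align}
E_{kk}=fR_{kk}-f''-\sum_{l<i}(\Box^lA_i)'\,u_{i-1-l}'\ ,\qquad f=\sum_i\Box^iA_i\ . \notag
\end{align}
The Raychaudhuri equation now gives (\ref{balance}) with $j^A=0$ and
\begin{align}
s&=\frac14f\sqrt\gamma\ , \notag\\
\frac{\cal N}{\sqrt\gamma}&=f\left(\sigma^2-\frac{n-3}{n-2}\theta^2\right)-2\theta f'+\sum_{l<i}(\Box^lA_i)'\,u'_{i-1-l}\ . \label{explicit}
\end{align}
Each term of ${\cal N}$ has two factors of weight 1, as required.

$F(R)$ gravity is the case $L=F(R)$, $A_0=f=dF/dR$.
In terms of $\tilde\theta=\theta+f'/f$,
\begin{align}
\frac{\cal N}{\sqrt\gamma}=f\left(\sigma^2-\frac{n-3}{n-2}\tilde\theta^2+\frac{n-1}{n-2}\frac{f'^2}{f^2}\right)-\frac{2}{n-2}\,\tilde\theta f'\ . \notag
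\end{align}
The first term is the entropy production of \cite{SOI}.
The second was removed there by tuning the observer at order $\lambda^2$.
If it is kept, no tuning is needed and the Clausius relation holds for all $\lambda$.

We next take $i=0,\dots,n+1$ and $L=0$.
Put $v_i=(i+1)u_i$, and define the $A_i$ as cofactors,
\begin{align}
\sum_iA_iz_i=\frac{1}{\sqrt{-g}}\det\left(z,\ v,\ \partial_1u,\ \dots,\ \partial_nu\right), \label{cofactor}
\end{align}
in positively oriented coordinates.
A determinant with two equal columns vanishes, so $\sum_iA_i\partial_\mu u_i=0$.
We call the resulting conserved tensor $\tilde E_{\mu\nu}$.
It has $d=(n+2)(n+3)+n$ derivatives.

The use of Jacobians of the scalars $\Box^iR$ is due to \cite{NN}.
The example of that paper is quadratic in Jacobians, and it vanishes together with its first variation on stationary backgrounds.
We have chosen (\ref{cofactor}) to have two other properties.
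The first is that the trace of $\tilde E_{\mu\nu}$ is a divergence.
Indeed $\delta g^{\mu\nu}=g^{\mu\nu}$ gives $\delta u_i=v_i$ in (\ref{family}), and $\sum_iA_iv_i=0$.
The second is that its entropy does not vanish at first order about a Killing horizon, as we now show.

On a boost invariant background, the columns $\partial_\lambda u=r\,\partial_wu$ and $\partial_ru=\lambda\,\partial_wu$ are parallel.
Hence $A_i=0$, and
\begin{align}
\sum_i\delta A_i\,z_i=\frac{1}{\sqrt\gamma}\det\left(z,\ v,\ {\cal L}_\xi\delta u,\ \partial_wu,\ \partial_Au\right)=\sum_{i,l}c_{il}\,z_i\,{\cal L}_\xi\delta u_l\ , \notag
\end{align}
where $c_{il}(w,y)$ is antisymmetric.
Thus $\delta f=\sum_{i,l}\Box^i(c_{il}\,{\cal L}_\xi\delta u_l)$.

We keep the terms with the most derivatives of $\delta g$.
The difference $\delta u_l-\Box^l\delta R$ is three orders lower than $\Box^l\delta R$ and can be dropped.
The terms in which no derivative acts on $c_{il}$ cancel by antisymmetry.
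With $c=c_{n+1,n}$, we are left with
\begin{align}
\delta f=2\,\nabla^\mu c\ \nabla_\mu\Box^{2n}{\cal L}_\xi\,\delta R+\dots\ , \notag
\end{align}
where the dots contain fewer than $4n+4$ derivatives of $\delta g$.

Choose $\delta\alpha=\delta\beta_A=0$ and $\delta\gamma_{AB}=(\lambda-\lambda_0)^{2n+3}r^{2n+1}\psi(y)\gamma_{AB}$ near the cut $\lambda=\lambda_0\neq0$.
The dots vanish on this cut, and
\begin{align}
\delta f=-2^{2n+2}\,\lambda_0^2\,(\partial_wc)\,\gamma^{AB}\partial_\lambda^{2n+3}\partial_r^{2n+1}\delta\gamma_{AB}\ . \label{deltaf}
\end{align}
So $\delta\int s\neq0$ for a suitable $\psi$, provided that $\partial_wc\neq0$ at $w=0$.

Such backgrounds exist.
For $\beta_A=0$, $\gamma_{AB}=\delta_{AB}$ and $\alpha=\sum_l\alpha_l(y)w^l$, one has
\begin{align}
R=-\partial_w^2(w^2\alpha)\ ,\qquad\Box=\partial_w(2w+w^2\alpha)\partial_w+\partial_A\partial_A \notag
\end{align}
on functions of $(w,y)$.
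By induction, $\partial_w^lu_i$ at $w=0$ is a non-zero multiple of $\alpha_{i+l}$ plus terms built from the lower coefficients.
We can therefore arrange that $u_0=1$ and $u_A=y^A$ $(A=1,\dots,n-2)$ at $w=0$.
Up to a sign, $c$ is the determinant of $(v_i,\partial_wu_i,\partial_Au_i)$ with $i\leq n-1$.
The coefficient $\alpha_{n+1}$ enters $\partial_wc$ at $w=0$ only through $\partial_w^2u_{n-1}$, whose cofactor is now $\pm1$.
A suitable $\alpha_{n+1}$ thus makes $\partial_wc\neq0$.

Applying (\ref{heat2}) with the cut $\lambda=\lambda_0$ as the origin, we see that $\tilde E_{\mu\nu}$ is not zero.
Its trace is a divergence, so ${\cal E}_L=0$, and (\ref{trace}) then forces ${\cal K}\neq0$.
For any coupling $\eta\neq0$, the equation
\begin{align}
G_{\mu\nu}+\eta\,\tilde E_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu} \notag
\end{align}
therefore has a LHS which is not the variation of any local action for the metric.
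It is nevertheless the equation of state of the entropy
\begin{align}
S=\frac14\int\Big(1+\eta\sum_{i=0}^{n+1}\Box^iA_i\Big)\sqrt\gamma\,d^{n-2}y\ , \notag
\end{align}
with the entropy production obtained from (\ref{explicit}) by $A_i\to\delta_{i0}+\eta A_i$.
By (\ref{deltaf}), the correction to the area is needed already at first order about a Killing horizon, although the trace Lagrangian gives no correction at all.

\section{Conclusions and discussions}

\hspace{16pt}We have shown that the Clausius relation with an entropy production reproduces every identically conserved field equation for the metric.
The relation is exact on arbitrary smooth null hypersurfaces, and the same observer $\chi=\kappa\lambda k$ serves for all theories.
The reason is that the existence of an entropy is decided by comparing boost invariant metrics.
On those metrics, conservation already forces the linearized equation to be self-adjoint.

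Two consequences follow directly.
For first order perturbations of a bifurcate Killing horizon, $\delta N$ drops out of (\ref{exact}).
The physical process first law therefore holds in every conserved theory, and so does the linearized second law under the null energy condition.
Also, it was asked in \cite{NN} whether variationality can fail on a background with a Killing vector.
By (\ref{selfadjoint}), the Helmholtz conditions always hold at such a background, although they may fail arbitrarily close to it.

Let us compare the result with the closest earlier ones.
For Lagrangian theories, parts (i) and (iii) of the theorem are due to \cite{Wall,Bhatt,HKR}, and the passage from $s$ to $\hat s$ is due to \cite{RB,HWZ,VY}.
What is new is that the Lagrangian is unnecessary, and that there are theories without one whose entropy is corrected at first order.
In \cite{DLM}, the entropy contains a term quadratic in the approximate Killing vector.
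Its coefficient is a free symmetric tensor which is read off from the field equation, so the existence of that entropy places no condition on the equation.
Our $s$ is a function of the geometry at the cut alone, and the example $\nabla_\mu\nabla_\nu R$ shows that such a function need not exist.

The derivation has the same logical status as that of \cite{SOI}.
The temperature and the Clausius relation are postulates, and the entropy, its current and its production are the constitutive data of the theory.
The entropy production is a necessary part of these data.
For example, the tensor of \cite{NN} changes the field equation, but by (\ref{heat2}) it does not change the first order entropy of any Killing horizon.
We do not claim that $\delta N$ is positive, since the bulk viscosity is negative already in the Einstein theory.
Finally, matter has entered only through a conserved $T_{\mu\nu}$.
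We have not treated non-minimal couplings, or equations whose divergence vanishes only on shell.

\end{document}
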